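\documentclass[showpacs,preprintnumbers,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Meissner Effect and Stability of an Asymmetric Superconductor\\
       at Arbitrary Coupling and Wavelength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The static response of a uniform superconductor made of two fermion
species with different masses, charges and chemical potentials is
analyzed in the mean field theory of a contact interaction, with no
expansion in the coupling or in the wave vector. We show that the
Meissner, amplitude and phase kernels at any wave vector are
controlled by averages, with positive weights, of a single zero
momentum function. At zero temperature this function is positive
whenever the gap is a local minimum of the thermodynamic potential.
Every such state, gapped or gapless, is therefore diamagnetic and
linearly stable at all wavelengths, for any mass ratio. A large mass
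ratio does not restore diamagnetism in the breached pairing state:
for positive chemical potentials, all gapless states are
paramagnetic if and only if the excess species is at least
$\lambda_c\simeq1.575$ times as heavy as the other one. At finite
temperature, paramagnetic local minima exist if and only if the two
masses differ.
\end{abstract}
\pacs{74.20.-z, 03.75.Ss} \maketitle

\section{Introduction}
\label{s1}
A superconductor responds to a weak, static and transverse vector
potential with the current\cite{fetter}
\begin{equation}
{\bf j}({\bf q})=-M^2(q)\,{\bf A}({\bf q})\ .
\end{equation}
The limit $M^2\equiv M^2(0)$ is the Meissner mass squared. In a BCS
superconductor it is positive, and the magnetic field is expelled.
Stability of the uniform state also requires that no modulation of
the amplitude or the phase of the order parameter lowers the
thermodynamic potential $\Omega$. The simplest of these conditions is
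that of Sarma\cite{sarma}, which tests only uniform changes of the
gap,
\begin{equation}
\label{sarma}
K\equiv\frac{\partial^2\Omega}{\partial\Delta^2}\geq0\ .
\end{equation}

These conditions become nontrivial when the paired species have
mismatched Fermi surfaces, as in a spin polarized metal, a mixture of
cold atoms, or dense quark matter. The uniform state can then be
gapless. It is called the breached pairing (BP) state\cite{sarma,liu},
and it has either two Fermi surfaces (BP2) or one (BP1). It competes
with phase separation and with the modulated LOFF states\cite{loff}.
At weak coupling its superfluid density is negative\cite{wu}, and so
are some gluon Meissner masses squared in its color superconducting
analogue\cite{huang}. He, Jin and Zhuang\cite{he1} derived $M^2$ and
the spin susceptibility for general masses and charges. They found
that both diverge at the turning point from BCS to BP pairing, and
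concluded from an approximate evaluation that the BP state changes
from paramagnetic to diamagnetic when the mass ratio is large. In
Ref.~\cite{he2} they argued further that $M^2$ and the superfluid
density can have opposite signs.

Beyond weak coupling, the stability conditions have mostly been
compared numerically and at $q\to0$. For equal masses, BP2 states
were found to violate (\ref{sarma}), part of the BP1 region was found
to satisfy it, and the superfluid density was found to change sign
inside the unstable region\cite{pao,gubankova,chen,he3,lamacraft}.
Unequal masses were studied in Refs.~\cite{wu2,parish}, where no
stable BP2 state was found for a contact interaction, although a
momentum dependent interaction can stabilize it against uniform
changes of the gap\cite{forbes}. Finite wave vectors are a separate
issue. Unstable modes at $q\neq0$ have been computed in the gapless
phase\cite{iida,giannakis,lamacraft}. With unequal masses, a LOFF
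instability can set in before (\ref{sarma}) fails at finite
temperature\cite{baarsma}, and such a Lifshitz point has been reported
even at zero temperature\cite{zdybel}. To our knowledge, it has not
been established whether a gapless state that passes the tests at
$q\to0$ is stable at all $q$.

In this paper we settle this question for the model of
Ref.~\cite{he1} in three dimensions. We prove that at zero
temperature the single condition (\ref{sarma}) implies a positive
Meissner kernel and positive amplitude and phase kernels at every
nonzero wave vector, for all masses, charges and couplings. We also
determine the exact mass ratio above which the BP state is always
paramagnetic, which reverses the trend proposed in
Refs.~\cite{he1,he2}, and we find when the link between
(\ref{sarma}) and the sign of $M^2$ survives at finite temperature.

Section \ref{s2} contains the model and its response kernels. In
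Section \ref{s3} we reduce all kernels to one function, whose sign at
zero temperature is determined in Section \ref{s4}. The mass ratio
dependence of $M^2$ is the subject of Section \ref{s5}, and finite
temperature is treated in Section \ref{s6}. The results are collected
in Section \ref{s7}. We set $\hbar=c=k_B=1$.

\section{Asymmetric Fermion System}
\label{s2}
Two species $a$ and $b$, with masses $m_i$, chemical potentials
$\mu_i$ and charges $eQ_i$, are described by
\begin{equation}
{\cal L}=\sum_{i=a,b}\bar\psi_i\left(-\frac{\partial}{\partial\tau}
+\frac{\nabla^2}{2m_i}+\mu_i\right)\psi_i
+g\,\bar\psi_a\bar\psi_b\psi_b\psi_a\ .
\end{equation}
We assume $Q_a+Q_b\neq0$. We choose units in which
$m_S=2m_am_b/(m_a+m_b)$ equals $1/2$, and define
\begin{equation}
x=p^2\ ,\qquad\lambda=\frac{m_b}{m_a}\ ,\qquad
\alpha=\frac{\lambda-1}{\lambda+1}\ ,\qquad
\gamma=1-\alpha^2=\frac{1}{4m_am_b}=\frac{1}{m_a+m_b}\ .
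\end{equation}
The free energies are $\epsilon_a=(1+\alpha)x-\mu_a$ and
$\epsilon_b=(1-\alpha)x-\mu_b$. With $\bar\mu=(\mu_a+\mu_b)/2$ and
$\delta\mu=(\mu_b-\mu_a)/2$ we write
\begin{equation}
\xi=\frac{\epsilon_a+\epsilon_b}{2}=x-\bar\mu\ ,\qquad
\eta=\frac{\epsilon_a-\epsilon_b}{2}=\alpha x+\delta\mu\ ,\qquad
E=\sqrt{\xi^2+\Delta^2}\ .
\end{equation}
The quasi-particle energies are $E\pm\eta$. For a uniform real gap
$\Delta>0$, the Nambu-Gorkov propagator is
\begin{equation}
{\cal G}=\begin{pmatrix}-z_a&\Delta\\ \Delta&z_b\end{pmatrix}^{-1}
=\frac{1}{D}\begin{pmatrix}-z_b&\Delta\\ \Delta&z_a\end{pmatrix}\ ,
\qquad D(x)=z_az_b+\Delta^2=E^2-(\eta-i\omega_n)^2\ ,
\end{equation}
where $z_a=\epsilon_a-i\omega_n$, $z_b=\epsilon_b+i\omega_n$ and
$\omega_n=(2n+1)\pi T$. We abbreviate
$\langle\cdots\rangle=T\sum_n\int d^3{\bf p}/(2\pi)^3\cdots$. From
$\Omega=\Delta^2/g-\langle\ln D\rangle$ we get the gap equation and
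the curvature,
\begin{equation}
\label{gap}
\frac{1}{g}=\Big\langle\frac{1}{D}\Big\rangle\ ,\qquad
K=4\Delta^2\Big\langle\frac{1}{D^2}\Big\rangle\ .
\end{equation}
The gap equation is renormalized with the scattering length $a_s$,
through $1/g=-m_S/4\pi a_s+\int d^3{\bf p}\,m_S/[(2\pi)^3p^2]$. Every
set $(\mu_a,\mu_b,\Delta,T)$ solves it for one value of $1/a_s$. We
therefore cover all couplings by treating these four quantities as
independent.

The frequency sums we need are $T\sum_nD^{-1}=Y/2E$ and its
derivative with respect to $E^2$, $T\sum_nD^{-2}=h/4$, where
\begin{equation}
\label{h}
Y=1-f(E-\eta)-f(E+\eta)=\frac{\sinh(E/T)}{\cosh(E/T)+\cosh(\eta/T)}\ ,
\qquad h=\frac{Y-E\,\partial_EY}{E^3}\ ,
\end{equation}
and $f$ is the Fermi function. In terms of the moments
\begin{equation}
\label{moments}
I_n=\int_0^\infty dx\,x^{n/2}\,h(x)\ ,
\end{equation}
the curvature is $K=\Delta^2I_1/4\pi^2$.

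\subsection{Meissner Effect}
Let ${\bf q}$ point along $z$ and ${\bf A}$ along $y$. A prime will
denote evaluation at $x'=({\bf p}+{\bf q})^2$. Expanding $\Omega$ to
second order in ${\bf A}$ gives
\begin{equation}
\label{kernel}
\frac{M^2(q)}{e^2}=\sum_i\frac{Q_i^2n_i}{m_i}
+\Big\langle p_y^2\Big(\frac{Q_a^2}{m_a^2}{\cal G}_{11}{\cal G}_{11}'
+\frac{Q_b^2}{m_b^2}{\cal G}_{22}{\cal G}_{22}'
+\frac{2Q_aQ_b}{m_am_b}{\cal G}_{12}{\cal G}_{21}'\Big)\Big\rangle\ ,
\end{equation}
with $n_i$ the densities. At $q\to0$ this is the expression of
Ref.~\cite{he1}. From the explicit propagator one verifies
\begin{equation}
{\cal G}_{11}{\cal G}_{11}'=2m_a\frac{{\cal G}_{11}-{\cal G}_{11}'}{x-x'}
+\frac{m_a}{m_b}\frac{\Delta^2}{DD'}\ ,\qquad
{\cal G}_{22}{\cal G}_{22}'=-2m_b\frac{{\cal G}_{22}-{\cal G}_{22}'}{x-x'}
+\frac{m_b}{m_a}\frac{\Delta^2}{DD'}\ .
\end{equation}
The frequency sums of ${\cal G}_{11}$ and $-{\cal G}_{22}$ are the
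occupation numbers $n_a(x)$ and $n_b(x)$. Hence
\begin{eqnarray}
\label{split}
M^2(q)&=&4\gamma e^2(Q_a+Q_b)^2\Delta^2
\Big\langle\frac{p_y^2}{DD'}\Big\rangle
+e^2\sum_i\frac{Q_i^2}{m_i}N_i(q)\ ,\\
N_i(q)&=&\int\frac{d^3{\bf p}}{(2\pi)^3}
\left[n_i(x)+2p_y^2\,\frac{n_i(x)-n_i(x')}{x-x'}\right]\ .\nonumber
\end{eqnarray}
The difference quotient is the average over $0<u<1$ of $dn_i/dx$ at
the point $({\bf p}+u{\bf q})^2+u(1-u)q^2$. We shift ${\bf p}$ and
integrate by parts in $p_y$, which is allowed since $n_i=O(p^{-4})$.
The result is
\begin{equation}
\label{landau}
N_i(q)=\frac{1}{4\pi^2}\int_0^\infty dx\,n_i(x)
\left[\sqrt x-\int_0^1du\,\big(x-u(1-u)q^2\big)_+^{1/2}\right]\geq0\ ,
\end{equation}
where $(y)_+=\max(y,0)$. This is Landau diamagnetism, and it vanishes
at $q=0$. Therefore
\begin{equation}
\label{m2}
M^2=\frac{\gamma e^2(Q_a+Q_b)^2\Delta^2}{12\pi^2}\,I_3\ .
\end{equation}
So $K$ and $M^2$ are two moments of the same function $h$. For equal
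masses at $T=0$ this structure appears in Ref.~\cite{gubankova}.

Only the total charge of the pair enters (\ref{m2}). The choice
$eQ_i=m_i$ turns ${\bf A}$ into a superfluid velocity and $M^2$ into
the superfluid density $\rho_s$, so that
\begin{equation}
\label{rhos}
M^2=\frac{e^2(Q_a+Q_b)^2}{(m_a+m_b)^2}\,\rho_s
\end{equation}
at any coupling and temperature. The two quantities cannot have the
opposite signs reported in Ref.~\cite{he2}.

\subsection{Fluctuations of the Order Parameter}
We now replace $\Delta$ by $\Delta+\sigma({\bf r})+i\pi({\bf r})$ with
real $\sigma$ and $\pi$. To second order,
\begin{equation}
\delta\Omega=\sum_{\bf q}\left[\Pi_\sigma(q)|\sigma_{\bf q}|^2
+\Pi_\pi(q)|\pi_{\bf q}|^2\right]\ ,\qquad
\Pi_{\sigma,\pi}=\frac1g
-\Big\langle\frac{z_az_b'+z_a'z_b\mp2\Delta^2}{2DD'}\Big\rangle\ .
\end{equation}
The mixed $\sigma\pi$ term is odd under
${\bf p}\to-{\bf p}-{\bf q}$ and vanishes. A transverse ${\bf A}$
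mixes with neither field, by the symmetry $p_y\to-p_y$, and a
longitudinal ${\bf A}$ can be gauged into $\pi$. We eliminate $g$ with
the gap equation in the form $1/g=\langle(D+D')/2DD'\rangle$, where
the shift of momentum leaves a surface term that vanishes with the
inverse cutoff. This gives
\begin{equation}
\label{pi}
\Pi_\pi(q)=\frac\gamma2\Big\langle\frac{(x-x')^2}{DD'}\Big\rangle\ ,
\qquad
\Pi_\sigma(q)=\Pi_\pi(q)+2\Delta^2\Big\langle\frac{1}{DD'}\Big\rangle\ .
\end{equation}
In particular $\Pi_\pi(0)=0$ and $\Pi_\sigma(0)=K/2$. We call the state
linearly stable if $\Pi_\sigma$ and $\Pi_\pi$ are positive, apart from
the zero at $q=0$ that belongs to the global phase.

\section{Reduction to Zero Momentum}
\label{s3}
In a gapless state $T\sum_n(DD')^{-1}$ takes both signs, so the signs
of the kernels cannot be read from (\ref{split}) and (\ref{pi}). We
introduce instead the function
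\begin{equation}
\label{F}
F(w,c)=\Big\langle\frac{1}{\left[D(x+w)+\gamma cx\right]^2}\Big\rangle\ ,
\qquad w,c\geq0\ .
\end{equation}
It contains no external momentum, and $F(0,0)=K/4\Delta^2$. In general
$16\pi^2F(w,c)$ is the moment $I_1$ of an auxiliary system, defined by
the replacements
\begin{equation}
\label{aux}
E^2(x)\to E^2(x+w)+\gamma cx\ ,\qquad\eta(x)\to\eta(x+w)\ .
\end{equation}

The momentum integrals in Appendix \ref{app} lead to the following
identities, which hold for each Matsubara frequency separately:
\begin{eqnarray}
\label{r1}
\Lambda(q,w)&\equiv&\Big\langle\frac{1}{D(x+w)D(x'+w)}\Big\rangle
=\int_0^1du\int_0^1dv\;
F\Big(w+\frac{q^2}{4}(1-u^2),\,q^2u^2(1-v^2)\Big)\ ,\\
\label{r2}
\Pi_\pi(q)&=&\gamma q^2\int_0^\infty dw\int_0^1dv\;
F\big(w,\,q^2(1-v^2)\big)\ ,\\
\label{r3}
\Pi_\sigma(q)&=&\Pi_\pi(q)+2\Delta^2\Lambda(q,0)\ ,\\
\label{r4}
M^2(q)&=&2\gamma e^2(Q_a+Q_b)^2\Delta^2\int_0^\infty dw\,\Lambda(q,w)
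+e^2\sum_i\frac{Q_i^2}{m_i}N_i(q)\ .
\end{eqnarray}
All weights are positive and $N_i\geq0$. Thus, if $F>0$ in the
quadrant $w,c\geq0$ away from the origin, all three kernels are
positive for $q>0$, and $M^2>0$. We show next that at zero temperature
the sign of $F$ at the origin is enough to guarantee this.

\section{Stability at Zero Temperature}
\label{s4}
At $T=0$ the function (\ref{h}) becomes
\begin{equation}
\label{h0}
h=\frac{\theta(E-|\eta|)}{E^3}-\frac{\delta(E-|\eta|)}{E^2}\ .
\end{equation}
In the physical system and in every auxiliary system (\ref{aux}),
$E^2$ is a quadratic polynomial in $x$ with leading coefficient $1$,
and $\eta$ is linear with slope $\alpha$. We can therefore write
\begin{equation}
\label{roots}
E^2-\eta^2=\gamma(x-x_1)(x-x_2)\ .
\end{equation}
If this is positive for all $x>0$, there is no Fermi surface, $h>0$,
and $I_1>0$. Otherwise the roots are real, and we have a BP1 state for
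$x_1\leq0<x_2$ or a BP2 state for $0<x_1<x_2$. We leave out the turning
points $x_1=x_2\geq0$, where the response is singular.

In the breached region between the roots, $\eta$ does not vanish. In
this section and the next we label the species so that $\eta>0$ there.
Then $b$ is the excess species, and $\lambda$ can be larger or smaller
than $1$.

\subsection{Sarma Condition}
In the auxiliary systems we define $\xi=\frac12dE^2/dx$, so that
$d\xi/dx=1$ and $dE/dx=\xi/E$ always hold. Subscripts $1$ and $2$
denote values at the roots, and $\ell=x_2-x_1$. Since $E=\eta$ at a
Fermi surface, differentiating (\ref{roots}) gives
\begin{equation}
\label{slope}
\xi_2-\alpha E_2=\frac{\gamma\ell}{2}\ ,\qquad
\alpha E_1-\xi_1=\frac{\gamma\ell}{2}\ ,
\end{equation}
where the second relation is needed only for BP2 states.

We split $I_n=I_n^{\rm in}+I_n^{\rm out}$ into the contributions of
$x\leq x_1$ and $x\geq x_2$. The inner part is present only in a
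physical BP2 state. Bounding $x^{n/2}$ by $x_1^{n/2}$ and extending the
integral to $-\infty$, we find
\begin{equation}
\label{inner}
I_n^{\rm in}<\frac{x_1^{n/2}}{E_1}
\left[\frac{1}{E_1-\xi_1}-\frac{1}{\alpha E_1-\xi_1}\right]<0\ ,
\end{equation}
because $0<\alpha E_1-\xi_1<E_1-\xi_1$.

For the outer part we put
\begin{equation}
s=x-x_2\ ,\qquad W=E+E_2+s\ .
\end{equation}
By (\ref{slope}), $E_2+\xi_2>0$. Since $d(E+\xi)/dx=(E+\xi)/E$, the sum
$E+\xi$ stays positive for $s>0$. From $E^2=E_2^2+2\xi_2s+s^2$ one
verifies
\begin{equation}
\label{ids}
\frac{1}{E^3}=-\frac{d}{dx}\frac{1}{E(E+\xi)}
=\frac{d^2}{dx^2}\frac{1}{E+\xi}\ ,\qquad
\frac{E_2+\xi_2}{E+\xi}=1-\frac{2s}{W}\ ,\qquad
W>2\max(s,E_2)\ ,
\end{equation}
where the inequality follows from $E^2=(s-E_2)^2+2(E_2+\xi_2)s$. The
$\delta$ function in (\ref{h0}) contributes
$-x_2^{n/2}/[E_2(\xi_2-\alpha E_2)]$ to $I_n^{\rm out}$. One partial
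integration, together with $2/(1-\alpha)=1+\lambda$, gives
\begin{equation}
\label{outer}
(E_2+\xi_2)I_n^{\rm out}=-(1+\lambda)\frac{x_2^{n/2}}{\ell}
+n\int_{x_2}^\infty dx\,x^{n/2-1}\frac{d}{dx}\frac{s}{W}\ .
\end{equation}
For $n=1$ a second partial integration leads to
\begin{equation}
\label{C}
(E_2+\xi_2)I_1^{\rm out}=\frac{\sqrt{x_2}}{2\ell}
\big[C-2(1+\lambda)\big]\ ,\qquad
C=\frac{\ell}{\sqrt{x_2}}\int_{x_2}^\infty
\frac{dx}{x^{3/2}}\,\frac{s}{W}\ .
\end{equation}

Since $s/W<1/2$, we have $C<\ell/x_2$. In a BP2 state $\ell<x_2$, so
$C<1$ and both parts of $I_1$ are negative. \emph{Every BP2 state has
$K<0$, at any mass ratio and coupling.} This proves what was found
numerically in Refs.~\cite{gubankova,parish}. A gapless state with
$K\geq0$ is therefore a BP1 state, and it obeys
\begin{equation}
\label{crit}
C\geq2(1+\lambda)\ ,\qquad\mbox{which implies}\qquad
x_1<-(1+2\lambda)x_2<-x_2\ .
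\end{equation}

\subsection{Arbitrary Wavelength}
Assume now that $K\geq0$. If the state is gapped, the replacements
(\ref{aux}) keep $E^2-\eta^2$ positive on $x>0$, and $F>0$ everywhere.
If it is gapless, the same argument gives $F>0$ for $w\geq x_2$. For
$w<x_2$ the auxiliary system has exactly one Fermi surface, and by
(\ref{C}) the sign of $F$ is that of $C-2(1+\lambda)$. It remains to
show that $C$ grows along the path $(0,0)\to(w,0)\to(w,c)$.

Along the first leg both roots decrease by $w$, while $\ell$ and the
function $W(s)$ do not change. Then
\begin{equation}
C=\ell\int_0^\infty\frac{ds}{\sqrt{x_2}\,(x_2+s)^{3/2}}\,\frac{s}{W(s)}
\end{equation}
increases strictly, and the inequality $x_1<-x_2$ is preserved.

Along the second leg $\eta(x)$ and the product $x_1x_2$ are fixed,
while $x_1+x_2$ decreases by $c$. Thus $x_2$ decreases but stays
positive, and $x_1<-x_2$ is again preserved. We use $-\ln x_2$ as the
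parameter, and denote the derivative with respect to it, at fixed $x$,
by a dot. With $E_2=\eta(x_2)$ we have
\begin{equation}
\dot x_2=-x_2\ ,\quad\dot x_1=x_1\ ,\quad\dot c=\ell\ ,\quad
\dot s=x_2\ ,\quad\dot E_2=-\alpha x_2\ ,\quad
\dot E=\frac{\gamma\ell(s+x_2)}{2E}\ .
\end{equation}
In particular $\dot\ell=-x_1-x_2>0$. Inserting $\eta=E_2+\alpha s$ in
(\ref{roots}) gives
\begin{equation}
\label{gl}
\gamma\ell s=E^2-\eta^2-\gamma s^2=E^2-E_2^2-2\alpha E_2s-s^2\ .
\end{equation}
With $U=E+E_2$ and $W=U+s$, it follows that
\begin{equation}
\label{key}
s\,\Big(\frac Ws\Big)^{\displaystyle\cdot}
=\dot E+\dot E_2-\frac{x_2U}{s}
=\frac{\gamma\ell s}{2E}-\frac{x_2}{2Es}\left(U^2+2\alpha Us+s^2\right)
<\frac E2<\frac W2\ .
\end{equation}
Here we used $\gamma\ell s<E^2$, from (\ref{gl}), and the positivity of
the quadratic form for $|\alpha|<1$. The logarithmic derivative of
$s/W$ is therefore larger than $-1/2$, while that of $1/\sqrt{x_2}$
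equals $1/2$. So $s/(W\sqrt{x_2})$ increases at each fixed $x>x_2$. The
factor $\ell$ and the range of integration in (\ref{C}) increase as
well. Hence $C$ increases strictly along the second leg too.

We have shown that $K\geq0$ implies $F(w,c)>0$ for all
$(w,c)\neq(0,0)$. Equations (\ref{r1})--(\ref{r4}) now give the main
result of this paper. \emph{At zero temperature, for any masses,
charges and coupling,}
\begin{equation}
\label{main}
K\geq0\quad\Longrightarrow\quad M^2>0\quad\mbox{and}\quad
M^2(q)>0\ ,\ \ \Pi_\sigma(q)>0\ ,\ \ \Pi_\pi(q)>0\quad
\mbox{for all }q>0\ .
\end{equation}
Since $\Pi_\sigma(0)=K/2$, the condition $K>0$ is both necessary and
sufficient for linear stability. No LOFF-type modulation of small
amplitude, and no paramagnetic response, can appear before the uniform
Sarma instability.

The proof applies unchanged to the fully polarized normal state,
$\Delta=0$ and $\mu_a<0$. There $F(0,0)$ is proportional to the quartic
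Landau coefficient, and $\Pi_\pi(q)$ is the $q$ dependent part of the
quadratic one. A line of continuous transitions to the uniform
superconductor, with a positive quartic coefficient, thus contains no
Lifshitz point at $T=0$. This disagrees with Ref.~\cite{zdybel}, so we
add a direct check. In this state the inverse pair propagator is
$1/g-\int_{p^2>x_2}d^3{\bf p}\,(2\pi)^{-3}
[\epsilon_b({\bf p})+\epsilon_a({\bf p}+{\bf q})]^{-1}$. Its $q^2$
coefficient is
\begin{equation}
\frac{1+\alpha}{48\pi^2}\int_{x_2}^\infty dx
\left[\frac{3\sqrt x}{\xi^2}-\frac{2(1+\alpha)x^{3/2}}{\xi^3}\right]
=\frac{\gamma I_3}{24\pi^2}\ ,
\end{equation}
where the equality follows by partial integration. This agrees with
(\ref{r2}).

\subsection{Spin Susceptibility}
For opposite magnetic moments $\pm\mu_0$, the susceptibility at fixed
gap derived in Ref.~\cite{he1} is $\mu_0^2$ times the density of
gapless states. In a BP1 state it reads
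\begin{equation}
\chi=\mu_0^2\int\frac{d^3{\bf p}}{(2\pi)^3}\,\delta(E-\eta)
=\frac{\mu_0^2E_2\sqrt{x_2}}{2\pi^2\gamma\ell}\ .
\end{equation}
Using $x>s$ and $W>2\max(s,E_2)$, the integral in (\ref{C}) is smaller
than $2/\sqrt{E_2}$. Condition (\ref{crit}) then gives
$\sqrt{x_2}/\ell<1/[(1+\lambda)\sqrt{E_2}]$. With the units restored,
\begin{equation}
\label{chi}
K\geq0\quad\Longrightarrow\quad
\chi<\frac{\mu_0^2\,m_a\sqrt{2m_SE_2}}{2\pi^2}\ .
\end{equation}
The divergences of $\chi$ and $M^2$ found in Ref.~\cite{he1} occur as
the two Fermi surfaces of a BP2 state merge. They are never reached
through gapless states with $K\geq0$.

\section{Dependence on the Mass Ratio}
\label{s5}
We turn to the sign of $M^2$ at $T=0$ in the situation considered in
Refs.~\cite{he1,he2}, where both species have a free Fermi momentum
$p_i=\sqrt{2m_i\mu_i}$, with $\mu_i>0$. In the breached region
$\epsilon_a>0>\epsilon_b$. Every gapless state is then a BP2 state,
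with
\begin{equation}
\label{order}
p_a^2<x_1<x_2<p_b^2\ ,\qquad x_1+x_2=p_a^2+p_b^2\ .
\end{equation}

\subsection{Critical Mass Ratio}
By (\ref{inner}), $I_3^{\rm in}<0$. For the outer part, a partial
integration of (\ref{outer}) gives
\begin{equation}
\label{i3}
(E_2+\xi_2)I_3^{\rm out}=\frac32\sqrt{x_2}
+\frac34\int_{x_2}^\infty\frac{dx}{\sqrt x}\Big(1-\frac{2s}{W}\Big)
-(1+\lambda)\frac{x_2^{3/2}}{\ell}\ .
\end{equation}
Since $\xi_2\leq E_2$, we have $E\leq E_2+s$, and so
$1-2s/W\leq E_2/(E_2+s)$. From (\ref{order}),
\begin{equation}
E_2=\eta(x_2)=\frac{\lambda(x_2-p_a^2)+(x_1-p_a^2)}{1+\lambda}
\leq\frac{\lambda+r}{1+\lambda}\,x_2\ ,\qquad
r=\frac{x_1}{x_2}\in(0,1)\ .
\end{equation}
Therefore
\begin{equation}
\label{bound}
\frac{E_2+\xi_2}{\sqrt{x_2}}\,I_3^{\rm out}\leq
\frac32+\frac34J\Big(\frac{\lambda+r}{1+\lambda}\Big)
-\frac{1+\lambda}{1-r}\ ,\qquad
J(z)=\int_0^\infty\frac{z\,du}{(z+u)\sqrt{1+u}}\ .
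\end{equation}
The ratio $J(z)/z$ is decreasing. The value of $J$ in (\ref{bound}) is
thus at most $(1+r/\lambda)J(\frac{\lambda}{1+\lambda})$. For
$\lambda\geq1$ we have $1+r/\lambda<1/(1-r)$, and the right hand side
of (\ref{bound}) is smaller than $H(\lambda)/(1-r)$, where
\begin{equation}
\label{H}
H(\lambda)=\frac32+\frac34J\Big(\frac{\lambda}{1+\lambda}\Big)-(1+\lambda)
=\frac12-\lambda+\frac{3\lambda}{2\sqrt{1+\lambda}}\,
{\rm artanh}\frac{1}{\sqrt{1+\lambda}}\ .
\end{equation}
Both $J(z)$ and $\lambda/(1+\lambda)$ are increasing and concave, so
$H$ is concave. It is positive at $\lambda=0$ and at $\lambda=1$, and
tends to $-\infty$. Hence it has exactly one zero,
\begin{equation}
\lambda_c\simeq1.575\ ,
\end{equation}
and $M^2<0$ for all $\lambda\geq\lambda_c$.

This threshold is sharp. Let $\Delta\to0$ and then $\mu_a\to0^+$, at
fixed $\mu_b$. Then $x_1\to0$, $I_3^{\rm in}=O(x_1^{3/2})$ and
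$\xi_2=E_2=\lambda x_2/(1+\lambda)$, so that (\ref{bound}) becomes an
equality with $r=0$. It follows that
$I_3\to\sqrt{x_2}\,H(\lambda)/2E_2$, which is positive for
$\lambda<\lambda_c$.

We conclude that \emph{for positive chemical potentials, all gapless
states are paramagnetic if and only if $m_b/m_a\geq\lambda_c$.} The
diamagnetic BP2 states that exist below $\lambda_c$ are still unstable,
since they have $K<0$.

\subsection{Weak Coupling}
To compare with Ref.~\cite{he1}, take $\ell,\Delta\ll\bar\mu$ at fixed
$\lambda$. We may replace $x^{3/2}$ by $\bar\mu^{3/2}$ in $I_3$. Then
the first inequality in (\ref{inner}) becomes an equality, and the
integral in (\ref{outer}) drops out. With $\ell_0=p_b^2-p_a^2$, one has
$\ell^2=\ell_0^2-4\Delta^2/\gamma$,
$E_2+\xi_2=(1+\alpha)(\ell_0+\ell)/2$ and
$E_1-\xi_1=(1-\alpha)(\ell_0+\ell)/2$. Each part of $I_3$ equals
$-4\bar\mu^{3/2}/[\gamma\ell(\ell_0+\ell)]$, and
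\begin{equation}
\label{weak}
M^2\simeq\frac{ne^2(Q_a+Q_b)^2}{2(m_a+m_b)}
\left(1-\frac{\Delta_c}{\sqrt{\Delta_c^2-\Delta^2}}\right)\ ,\qquad
\Delta_c=\frac{m_b\mu_b-m_a\mu_a}{2\sqrt{m_am_b}}\ ,
\end{equation}
where $n$ is the total density. This is negative for every $\lambda$,
as required by (\ref{rhos}) and the result of Wu and Yip\cite{wu}. The
positive sign in Ref.~\cite{he1} was obtained by dropping all momentum
integrals from the zero temperature formula. One of them, which carries
the factor $(1/m_a-1/m_b)^2$, is of the same order as the terms that
were kept.

\section{Extension to Finite Temperature}
\label{s6}
We finally ask whether $K\geq0$ still implies $M^2>0$ at $T>0$.
Definition (\ref{h}) gives
$\xi h=-d(Y/E)/dx+\alpha\,\partial_\eta Y/E$, and a partial integration
yields
\begin{equation}
\label{ward}
I_3-\bar\mu I_1=\int_0^\infty\frac{dx}{E}
\left[\frac{Y}{2\sqrt x}+\alpha\sqrt x\,\partial_\eta Y\right]\ .
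\end{equation}

\subsection{Equal Masses}
For $\alpha=0$ the right hand side of (\ref{ward}) is positive. If
$\bar\mu\geq0$, then $I_1\geq0$ gives $I_3>0$ at once.

If $\bar\mu<0$, then $E$ increases with $x$, and $\eta=\delta\mu$ is
constant. With $u=E/T$, the inequality $h>0$ is equivalent to
\begin{equation}
\frac{\sinh u\cosh u-u}{u\cosh u-\sinh u}>\cosh\frac{\delta\mu}{T}\ .
\end{equation}
The coefficients of $u^{2n+1}/(2n+1)!$ in the numerator and the
denominator are $4^n$ and $2n$, for $n\geq1$. Their ratio increases
with $n$, so the left hand side increases with $u$. There is thus an
$x_*\geq0$ such that $(x-x_*)h(x)\geq0$ for all $x\geq0$, and
$I_3>x_*I_1\geq0$. \emph{For equal masses, $K\geq0$ implies $M^2>0$ at
every temperature.}

\subsection{Unequal Masses}
Now let $b$ be the heavier species, so that $\alpha>0$. We fix $\Delta$,
$T$ and $y=\eta-\alpha\xi$, and let $\bar\mu\to\infty$. Then $h$ is a
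fixed function of $\xi$ which decays as $|\xi|^{-3}$, and
$\partial_\eta Y=f'(E-\eta)-f'(E+\eta)$ decays exponentially. The first
term in (\ref{ward}) is $O(\bar\mu^{-1/2}\ln\bar\mu)$. In the second we
substitute $\xi=\Delta\sinh\vartheta$ and $\alpha=\tanh\varphi$, so that
$E\mp\alpha\xi=\sqrt\gamma\,\Delta\cosh(\vartheta\mp\varphi)$.
Uniformly for bounded $y$,
\begin{eqnarray}
\frac{I_1}{\sqrt{\bar\mu}}&\to&\nu(y)=\int_{-\infty}^\infty d\xi\,h\ ,\\
\label{lim}
\frac{I_3-\bar\mu I_1}{\sqrt{\bar\mu}}&\to&
\alpha\int_{-\infty}^\infty d\vartheta
\left[f'(\sqrt\gamma\,\Delta\cosh\vartheta-y)
-f'(\sqrt\gamma\,\Delta\cosh\vartheta+y)\right]\ .
\end{eqnarray}
The limit (\ref{lim}) is strictly negative for $y>0$, because $-f'$ is
even and decreases with the modulus of its argument.

At $T=0$ we have $\nu(0)=2/\Delta^2>0$. At $y_1=2\sqrt\gamma\,\Delta$
there are two Fermi surfaces, and $\nu(y_1)<0$ by (\ref{inner}) and
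(\ref{outer}) with the weight $x^{n/2}$ replaced by $1$. Both signs
persist for small $T>0$. Fix such a temperature. For all large
$\bar\mu$, $I_1$ has a first zero $y_*\in(0,y_1)$, which stays away
from $0$ as $\bar\mu$ grows. By (\ref{lim}), $I_3<0$ at $y_*$. Just
below $y_*$ we then have $I_1>0$ and $I_3<0$. \emph{For every
$\lambda\neq1$ there are states at $T>0$ with $K>0$ and $M^2<0$.}

The same ordering of the two instabilities produces the Lifshitz point
found numerically at unitarity for mass ratios above
$4.22$\cite{baarsma}. We see that no minimal mass ratio is needed once
the coupling is allowed to vary.

\section{Summary}
\label{s7}
We have studied the static response of a uniform two-component
superconductor with a contact interaction, for arbitrary masses,
charges, chemical potentials and coupling. Within mean field theory in
three dimensions, the following statements are exact:

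1) The Meissner, amplitude and phase kernels at any wave vector are
given by the positive superpositions (\ref{r1})--(\ref{r4}). The
Meissner mass squared is always proportional to the superfluid density.

2) At zero temperature, $\partial^2\Omega/\partial\Delta^2>0$ is
necessary and sufficient for linear stability at all wavelengths. A
state that satisfies it has at most one Fermi surface, is diamagnetic
at every wave vector, and has a spin susceptibility at fixed gap that
obeys the bound (\ref{chi}).

3) At zero temperature and positive chemical potentials, all gapless
states are paramagnetic if and only if the mass ratio of the excess
species to the other one is at least $\lambda_c\simeq1.575$, the zero
of (\ref{H}).

4) At finite temperature, a local minimum of $\Omega(\Delta)$ can have
$M^2<0$ if and only if the masses are unequal.

These results concern small perturbations. They do not exclude a first
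order transition from a linearly stable state to the normal state, to
phase separation or to a LOFF crystal\cite{parish,lamacraft}. As in
Ref.~\cite{he1}, Hartree and Coulomb energies are not included. For
equal masses at $T>0$ we have treated only the long wave limit. The
identities of Section \ref{s3} remain valid there, and may be used to
study finite wave vectors.

\appendix
\section{Momentum Integrations}
\label{app}
We derive here Eqs.~(\ref{r1}), (\ref{r2}) and (\ref{r4}). For
$\omega_n\neq0$, neither $D(x)$ nor its deformation in (\ref{F}) has a
zero on $x\geq0$. We can therefore write
\begin{equation}
D=\gamma(x+k_1^2)(x+k_2^2)\ ,\qquad{\rm Re}\,k_j>0\ ,\qquad
P=k_1k_2\ ,\qquad S=k_1+k_2\ .
\end{equation}
The shift $x\to x+w$ replaces $k_j^2$ by $k_j^2+w$. We call the
resulting product and sum $P_w$ and $S_w$, and note that
$dS_w/dw=S_w/2P_w$. Adding $\gamma cx$ leaves $P_w^2$ fixed, and so, by
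continuity, also $P_w$. It therefore changes $S_w^2$ into $S_w^2+c$.

We use the standard integral
\begin{equation}
\label{a1}
\int\frac{d^3{\bf p}}{(2\pi)^3}\frac{1}{(x+k^2)(x'+k'^2)}
=\frac{1}{4\pi q}\arctan\frac{q}{k+k'}\ .
\end{equation}
Partial fractions then give
\begin{equation}
\int\frac{d^3{\bf p}}{(2\pi)^3}\frac{\gamma^2}{DD'}
=\frac{\Phi(q)}{4\pi q\,(k_1^2-k_2^2)^2}\ ,\qquad
\Phi(t)=\arctan\frac{t}{2\tilde k_1}+\arctan\frac{t}{2\tilde k_2}
-2\arctan\frac{t}{\tilde S}\ ,
\end{equation}
with the case $k_1=k_2$ understood as a limit. Here $0\leq t\leq q$,
and a tilde denotes the shift $w=(q^2-t^2)/4$, which vanishes at $t=q$.
We have $\Phi(0)=0$, $d\tilde k_j/dt=-t/4\tilde k_j$ and
$d\tilde S/dt=-t\tilde S/4\tilde P$. Since
$\tilde S^2(\tilde S^2-4\tilde P)=(k_1^2-k_2^2)^2$,
\begin{equation}
\frac{d\Phi}{dt}=\frac{\tilde S}{2\tilde P}
\left(1-\frac{4\tilde P+t^2}{\tilde S^2+t^2}\right)
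=\frac{(k_1^2-k_2^2)^2}{2\tilde P\tilde S(\tilde S^2+t^2)}\ .
\end{equation}
Setting $t=qu$, we obtain
\begin{equation}
\label{a2}
\int\frac{d^3{\bf p}}{(2\pi)^3}\frac{\gamma^2}{DD'}
=\frac{1}{8\pi}\int_0^1
\frac{du}{\tilde P\tilde S(\tilde S^2+q^2u^2)}\ .
\end{equation}
At $q=0$ this equals $1/(8\pi PS^3)$. Applying it to the deformed
polynomial, we find
\begin{equation}
\label{a3}
F(w,c)=\frac{T}{8\pi\gamma^2}\sum_n\frac{1}{P_w(S_w^2+c)^{3/2}}\ .
\end{equation}
The elementary integral
\begin{equation}
\label{a4}
\int_0^1\frac{dv}{\left[S^2+t^2(1-v^2)\right]^{3/2}}
=\frac{1}{S(S^2+t^2)}
\end{equation}
now turns (\ref{a2}) into (\ref{r1}).

For the phase kernel we write
\begin{equation}
\frac{\gamma^2(x-x')^2}{DD'}
=\prod_{j=1,2}\left(\frac{1}{x+k_j^2}-\frac{1}{x'+k_j^2}\right)
\end{equation}
and use (\ref{a1}). This gives
\begin{equation}
\Pi_\pi(q)=\frac{T}{4\pi\gamma}\sum_n
\left[\frac1S-\frac1q\arctan\frac qS\right]
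=\frac{q^2T}{8\pi\gamma}\sum_n\int_0^\infty
\frac{dw}{P_wS_w(S_w^2+q^2)}\ .
\end{equation}
The second form follows by differentiating the bracket with respect to
the shift $w$, since the bracket vanishes as $w\to\infty$. With
(\ref{a3}) and (\ref{a4}) this is (\ref{r2}).

Both $x$ and $x'$ depend on $p_y$ only through the additive term
$p_y^2$. Hence
\begin{equation}
\frac{\partial}{\partial p_y}\int_0^\infty\frac{dw}{D(x+w)D(x'+w)}
=-\frac{2p_y}{DD'}\ .
\end{equation}
A partial integration gives
$\langle p_y^2/DD'\rangle=\frac12\int_0^\infty dw\,\Lambda(q,w)$, and
(\ref{split}) becomes (\ref{r4}).

The summand of (\ref{a3}) decays at least as fast as
$(|\omega_n|+w)^{-5/2}$. In the gapped and BP1 states of Section
\ref{s4} with $K\geq0$, ${\rm Re}\,S_w$ stays away from zero as
$\omega_n\to0$, and $1/|P_w|$ grows at most as $|\omega_n|^{-1/2}$. The
frequency sums and the integrals over $w$, $u$ and $v$ therefore
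converge absolutely, and the identities remain valid in the limit
$T\to0$.

\end{document}
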